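\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thr}{Theorem}
\newtheorem{propo}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\Conv}{{\rm Conv}}
\newcommand{\der}{{\rm der}}
\newcommand{\vt}{\vartheta}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Dimensions of Kisin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

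\begin{document}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and put $\cO=k[[u]]$ and $L=k(\!(u)\!)$. Fix an integer $b\geq2$ and an integral power $\sigma$ of the Frobenius of $k$, possibly the identity. Set $\varphi(\sum a_iu^i)=\sum\sigma(a_i)u^{bi}$. Let $G$ be a split connected reductive group over $\FF_p$, not a torus, and let $\theta$ be an automorphism of finite order preserving a pinning. We also write $\varphi$ for the endomorphism $\theta\circ\varphi$ of $G(L)$. With $K=G(\cO)$, the {\em Kisin variety} attached to $A\in G(L)$ and a dominant coweight $\mu$ is
$$X_\mu(A)=\{gK\in G(L)/K\mid g^{-1}A\varphi(g)\in Ku^\mu K\}.$$
Replacing the double coset by its closure gives a projective variety $X_{\leq\mu}(A)$. Up to translation, both depend only on the {\em $\varphi$-conjugacy class} $\{g^{-1}A\varphi(g)\}$ of $A$.

The case which arises in arithmetic is $G_{d,f}=(\GL_d)^f$, $d\geq2$, with $\theta$ permuting the factors cyclically. For this group let $X_{\leq e}(A)$ be the union of the $X_\mu(A)$ such that all entries of $\mu$ lie in $[0,e]$. Suppose $p>2$, and let $F/\QQ_p$ have ramification index $e$ and residue degree $f$. Kisin \cite{Ki} constructed a moduli space of finite flat models of a $d$-dimensional mod $p$ representation of ${\rm Gal}(\bar F/F)$. Its geometric points form a variety $X_{\leq e}(A)$ with $b=p$ and $\sigma={\rm id}$. The group-theoretic formulation is due to Pappas and Rapoport \cite{PR}.

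Our subject is {\em the dimension of these varieties}. For affine Deligne--Lusztig varieties, which correspond to $b=1$, the dimension is known \cite{GHKR}, \cite{Vi}. For $b\geq2$, the case $d=2$ was studied by Hellmann \cite{He} and Imai \cite{Im}. In higher rank the main reference is Caruso \cite{Ca2}, who treats $G=\GL_d$ and $A=1$. Let $W$ be the Weyl group, let $\rho$ be the half-sum of the positive roots, and put
$$\delta(\mu)=\min_{v\in W}\Big(\pr\rho\mu+(b-1)\sum_{n\geq1}b^{-n}\pr\rho{(v\theta)^{-n}\mu}\Big).$$
Caruso shows that $\dim X_\mu(1)$ is given by $\delta(\mu)$ up to a bounded error, provided $\mu$ is sufficiently regular, an obvious congruence holds, and $b$ exceeds a bound quadratic in $d$. He also estimates the dimensions of $X_{\leq\mu}(1)$ and $X_{\leq e}(1)$. In the last section of \cite{Ca2} he makes two conjectures for large $b$, which we paraphrase. The first is that {\em all these estimates hold for every $A\in\GL_d(L)$}. The second is that {\em the upper bound by $\delta(\mu)$ holds for every reductive group}. We know of no earlier proof of either.

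We prove the second conjecture. We also prove the first, apart from one case with $d=2$ in which it has to be corrected. Let $h$ be the largest Coxeter number of a simple factor of $G$, so that $h=d$ for $G_{d,f}$.

\begin{thr}
For every $G$, $\theta$ and $A$ there is a constant $c$ such that $\dim X_\mu(A)\leq\delta(\mu)+c$ for all $b\geq h$ and all dominant $\mu$.
\end{thr}

Let $\kappa:G(L)\to\pi_1(G)$ be the Kottwitz homomorphism. We call $\mu$ {\em compatible} with $A$ if $\mu\equiv\kappa(A)$ modulo $(1-b\theta)\pi_1(G)$. This is necessary for $X_\mu(A)$ to be nonempty. For $\GL_d$ it says that $\sum\mu_i\equiv{\rm val}\det A$ modulo $b-1$. We put $\dim\emptyset=-\infty$, so a lower bound on a dimension includes nonemptiness.

\begin{thr}
Let $b\geq h$. Assume either that $G=G_{d,f}$ with $(d,f)\neq(2,1)$, or that $G$ is arbitrary and $A$ is $\varphi$-conjugate into the standard Borel subgroup. Then there are constants $N$ and $c$ such that
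$$|\dim X_\mu(A)-\delta(\mu)|\leq c$$
for every $\mu$ which is compatible with $A$ and satisfies $\pr\alpha\mu\geq N$ for all simple roots $\alpha$.
\end{thr}

Here and below, constants may depend on $G,\theta,b,\sigma,A$ unless we say otherwise, but never on $\mu$ or $e$. For large $d$, the range $b\geq d$ improves on \cite{Ca2} even when $A=1$. The exclusion of $\GL_2$ is necessary, for a reason already visible in Hellmann's computations.

\begin{propo}
For $G=\GL_2$ and every $b\geq2$, there is an $A$ such that $X_\mu(A)$ is empty for some arbitrarily regular $\mu$ compatible with $A$.
\end{propo}

For the projective varieties there is no exception. Let $w_0$ be the longest element of $W$ and put $\vt=-w_0\theta$. Extending Caruso's term, we call a real coweight {\em $b$-regular} if it equals $\eta+b\vt\eta$ for a dominant real coweight $\eta$. Put
$$\bar\delta(\mu)=\max\Big\{\frac{\pr{2\rho}{\mu'}}{b+1}\ \Big|\ \mu'\leq\mu,\ \mu'\mbox{ is $b$-regular}\Big\}.$$

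\begin{thr}
Suppose the root system of $G$ is irreducible. There is a number $b_0$, depending only on the root system, such that for $b\geq b_0$ and every $A$ there is a constant $c$ with the following properties. The variety $X_{\leq\mu}(A)$ is nonempty if $\mu$ is compatible with $A$ and $\pr{2\rho}\mu\geq c$. Whenever it is nonempty,
$$|\dim X_{\leq\mu}(A)-\bar\delta(\m)|\leq c.$$
If $\vt$ fixes all simple roots, then $b_0=2$ will do and $\bar\delta(\mu)=\pr{2\rho}\mu/(b+1)$.
\end{thr}

For moduli of finite flat models we need no restriction on $b$, and we obtain an upper bound which is uniform in $A$.

\begin{thr}
Let $G=G_{d,f}$ and $b\geq2$. For every $A$ we have, as $e\to\infty$,
$$\dim X_{\leq e}(A)=\Big\lfloor\frac{d^2}4\Big\rfloor\frac{ef}{b+1}+O(1).$$
If $k=\overline\FF_p$ and $\sigma={\rm id}$, then for all $A$ and all $e$,
$$\dim X_{\leq e}(A)\leq\Big\lfloor\frac{d^2}4\Big\rfloor\frac{ef}{b+1}+2fd^2.$$
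\end{thr}

Thus the moduli space of finite flat models of {\em any} $d$-dimensional mod $p$ representation of ${\rm Gal}(\bar F/F)$ has dimension at most $\lfloor d^2/4\rfloor[F:\QQ_p]/(p+1)+2fd^2$.

The proofs compare Kisin varieties with varieties of triangles in the building. The comparison rests on the fact that $\varphi$ contracts small congruence subgroups. This fact appears in \cite{PR}, and Chen and Nie \cite{CN} use it for Iwahori subgroups in their study of connectedness. For general $A$ it only gives access to orbits of a small subgroup. To get lower bounds from these we use a device resembling one of Haines and Ng\^o \cite[\S\S5--6]{HN}: {\em when a configuration lies in an acute cone, the base point may be slid along the cone}. They slide it backwards, to get away from the walls in a question about the Bruhat order. We slide it forwards, until an orbit of the small subgroup contains an open piece of a sphere around the new base point. The upper bound uses, as they do, the description of the convex hull of a Weyl group orbit by obtuse cones. No proof below depends on \cite{Ca2}.

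Theorem 1 is proved in section 3. All our lower bounds come from Proposition 4.2, which is valid for every group and every $b$, and whose proof occupies sections 5 and 6. Section 10 gives an exact formula in Caruso's original case and says what remains open.

\section{The building attached to a loop group}

Let $T\subset B=TU$ be the torus and Borel subgroup of the pinning, and let $U^-$ be opposite to $U$. We write $R\supset R^+\supset\Pi$ for the roots, the positive roots and the simple roots. Let $X_*$ be the coweight lattice of $T$, let $Q^\vee$ be the coroot lattice, and let $\rho^\vee$ be the half-sum of the positive coroots. The space $V=X_*\otimes\RR$ is the direct sum of its central part and of $V_\der=Q^\vee\otimes\RR$. We denote the projection to $V_\der$ by $v\mapsto v_\der$.

Let $\bar C$ be the closed dominant chamber and $v^+$ the dominant conjugate of $v$. We write $v\leq v'$ if $v'-v$ is a nonnegative real combination of simple coroots. The convex hull of $Wv$ is denoted by $\Conv(v)$. The operator $\vt$ permutes the simple coroots and preserves $\rho$. We fix a Euclidean norm on $V$, invariant under $W$ and $\theta$, such that $|\pr\alpha v|\leq|v|$ for all $\alpha\in R$.

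A subset $J\subset\Pi$ determines a standard Levi subgroup $M_J$. We denote its Weyl group, longest element, coroot lattice and half-sum of positive roots by $W_J$, $w_J$, $Q_J^\vee$ and $\rho_J$.

Let $\cB$ be the extended building of $G(L)$, with standard apartment $V$. The element $u^\lambda$ acts on $V$ as translation by $\lambda$, and $U_\alpha(u^n\cO)$ fixes the half-space $\pr\alpha v\leq n$. The affine Grassmannian $\Gr=G(L)/K$ is the orbit of $0$. The vector distance is defined by $\inv(gv,gv')=(v'-v)^+$.

The formula $\Phi(gv)=A\varphi(g)(b\theta v)$ defines a map $\Phi:\cB\to\cB$. Putting $\Psi(g)=A\varphi(g)A^{-1}$, we have
\begin{equation}\label{dil}
\Phi(gx)=\Psi(g)\Phi x,\qquad\inv(\Phi x,\Phi x')=b\theta\,\inv(x,x'),
\end{equation}
and $X_\mu(A)=\{x\in\Gr\mid\inv(x,\Phi x)=\mu\}$.

The following form of the triangle inequality is well known; compare \cite{KLM}.

\begin{lemma}\label{conv}
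For $x,z,z'\in\cB$ we have $\inv(x,z')-\inv(x,z)\in\Conv(\inv(z,z'))$.
\end{lemma}

\begin{proof}
Let $z_t$, $0\leq t\leq1$, be the geodesic from $z$ to $z'$. It is covered by finitely many closed alcoves, and each of them lies in an apartment containing $x$. Hence $t\mapsto\inv(x,z_t)$ is piecewise linear, with derivative in $W\inv(z,z')$. Now integrate.
\end{proof}

In particular $|\inv|$ and $\pr\rho\inv$ are symmetric and satisfy the triangle inequality. By \eqref{dil}, a point $x\in X_\mu(A)$ satisfies $(b-1)|\inv(0,x)|\leq|\mu|+|\inv(0,\Phi0)|$, so $X_\mu(A)$ is bounded. On bounded subsets of $\Gr$, the map $\Phi$ is a morphism up to a power of Frobenius. All the sets below are therefore constructible, all the maps have constructible graphs, and dimensions can be computed fiber by fiber.

We shall use the following consequence of the geometric Satake correspondence, for $G$ and for its Levi subgroups; see \cite{MV}, \cite{Ha}. Here $E_\lambda$ is the irreducible representation of the complex dual group with highest weight $\lambda$.

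\begin{theorem}\label{sat}
Let $\lambda,\mu,\nu$ be dominant coweights, and let $a,z\in\Gr$ satisfy $\inv(a,z)=\nu$. The variety
$$\{x\in\Gr\mid\inv(a,x)=\lambda,\ \inv(x,z)=\mu\}$$
has dimension at most $\pr\rho{\lambda+\mu-\nu}$. The number of its irreducible components of that dimension is the multiplicity of $E_\nu$ in $E_\lambda\otimes E_\mu$.
\end{theorem}

For $x\in\cB$ and $s\geq0$, let $P_{x,s}$ be the Moy--Prasad subgroup \cite{MP}. If $x\in V$ and $s>0$, it is generated by the $U_\alpha(u^n\cO)$ with $n\geq\pr\alpha x+s$ and by the $T(1+u^n\cO)$ with $n\geq s$. It is normal in the parahoric subgroup $P_{x,0}$. From the generators one sees that $\Psi(P_{x,s})\subset P_{\Phi x,bs}$, and that $P_{x',s+D}\subset P_{x,s}$ if $|\inv(x,x')|\leq D$.

\begin{lemma}\label{lang}
Let $x_0\in V$, let $r>D=|\inv(x_0,\Phi x_0)|$, and put $H=P_{x_0,r}$.
\begin{enumerate}
\item The map $\ell(g)=g^{-1}\Psi(g)$ is a bijection from $H$ to itself.
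\item For every $x\in\Gr$,
$$\dim\,(X_\mu(A)\cap Hx)=\dim\,\{x'\in Hx\mid\inv(x',\Phi x)=\mu\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H_s=P_{x_0,s}$. For $s\geq r$ we have $\Psi(H_s)\subset H_{bs-D}\subset H_{s+r-D}$. So $\Psi$ induces an endomorphism of $H/H_s$, some power of which is trivial. The equation $\ell(g)=a$ says that $g$ is fixed by $g\mapsto\Psi(g)a^{-1}$. An iterate of this map is constant on $H/H_s$, so it has exactly one fixed point there. Thus $\ell$ is bijective on each $H/H_s$, and (1) follows in the limit.

Take $s$ so large that $H_s$ fixes $x$ and $\Phi x$. By \eqref{dil},
$$\inv(gx,\Phi(gx))=\inv(\ell(g)^{-1}x,\Phi x).$$
Consider the inverse images of the two sets in (2) under the orbit map $H/H_s\to Hx$. The bijection $g\mapsto\ell(g)^{-1}$ carries the first onto the second. All fibers of the orbit map have the same dimension, and (2) follows.
\end{proof}

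\section{Obtuse cones and the upper bound}

For $w\in W$ consider the linear form
$$\chi_w=\rho\circ(1+bw\vt)^{-1}=-\sum_{n\geq1}b^{-n}\,\rho\circ(ww_0\theta)^{-n}$$
on $V$. We have $|\chi_w|\leq|\rho|/(b-1)$ and
\begin{equation}\label{del}
\delta(\mu)=\pr\rho\mu-(b-1)\max_{w\in W}\chi_w(\mu).
\end{equation}

\begin{defn}
An element $w\in W$ is {\em good} if $\rho-\chi_w$ is dominant.
\end{defn}

The identity is always good, because $\chi_1=\rho/(b+1)$. Coroots have height at most $h-1$, so $|\chi_w(\alpha^\vee)|\leq(h-1)/(b-1)$. Hence {\em every $w$ is good when $b\geq h$}.

\begin{lemma}\label{obt}
Let $w$ be good. If $\eta,\nu\in\bar C$ and $\mu-\eta\in\Conv(\nu)$, then
$$\chi_w(\mu)\leq\pr\rho\eta+|\chi_w|\,|\nu-b\vt\eta|.$$
\end{lemma}

\begin{proof}
Since $\chi_w\circ bw\vt=\rho-\chi_w$, the form $\chi_w\circ w$ is dominant. The polytope $\Conv(\nu)$ lies in the obtuse cone $w\{v\mid v\leq\nu\}$. Therefore
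$$\chi_w(\mu-\eta)\leq\chi_w(w\nu)\leq\chi_w(bw\vt\eta)+|\chi_w|\,|\nu-b\vt\eta|.$$
Finally, $\chi_w(\eta+bw\vt\eta)=\pr\rho\eta$.
\end{proof}

The next lemma tells us which obtuse cone gives the best estimate.

\begin{lemma}\label{fix}
For every $\mu\in\bar C$ there is a unique $\eta\in\bar C$ with $(\mu-\eta)^+=b\vt\eta$. Let $w$ be the shortest element of $W$ with $\mu=\eta+bw\vt\eta$, and let $S\subset\Pi$ be its support. If $b\geq h$, then
\begin{enumerate}
\item $\delta(\mu)=\pr\rho\mu-(b-1)\pr\rho\eta$;
\item $S$ is either empty or not stable under $\vt$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\eta\mapsto b^{-1}\vt^{-1}(\mu-\eta)^+$ is a contraction of $\bar C$, so it has a unique fixed point. We have $\chi_w(\mu)=\pr\rho\eta$. Lemma \ref{obt} with $\nu=b\vt\eta$ gives $\chi_{w'}(\mu)\leq\pr\rho\eta$ for all $w'$. This proves (1).

Suppose $S$ is nonempty and stable under $\vt$. Let $m$ be the maximum of $\pr\alpha\eta$ over $\alpha\in S$, and choose $\alpha\in S$ with $\pr\alpha{\vt\eta}=m$. The last occurrence of $s_\alpha$ in a reduced expression of $w$ yields a positive root $\gamma$, with $\alpha$ in its support, such that $\beta=-w\gamma$ is positive. Both $\beta$ and $\gamma$ are supported in $S$. Since $w$ is shortest, $\pr\gamma{\vt\eta}>0$. The inequality $\pr\beta\mu\geq0$ now gives
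$$0<b\pr\gamma{\vt\eta}\leq\pr\beta\eta\leq(h-1)m.$$
Thus $m>0$. As $\pr\gamma{\vt\eta}\geq m$, we get $b\leq h-1$, a contradiction.
\end{proof}

\begin{prop}\label{up}
Let $x_0,D,H$ be as in Lemma \ref{lang}, and put $P=P_{x_0,0}$. For every good $w$ and every dominant coweight $\mu$,
$$\dim X_\mu(A)\leq\pr\rho\mu-(b-1)\chi_w(\mu)+\dim P/H+|R^+|+2|\rho|D.$$
\end{prop}

\begin{proof}
The variety $X_\mu(A)$ meets finitely many $P$-orbits. Pull back its intersection with one of them to $P/H_s$, for large $s$, and project to $P/H$. The stabilizer of a point in $H/H_s$ has no larger dimension than its stabilizer in $P/H_s$. Hence
$$\dim X_\mu(A)\leq\dim P/H+\max_{x\in X_\mu(A)}\dim\,(X_\mu(A)\cap Hx).$$

Fix $x\in X_\mu(A)$, and put $\eta=\inv(x,x_0)$ and $\nu=\inv(x_0,\Phi x)$. By \eqref{dil} we have $\inv(\Phi x_0,\Phi x)=b\vt\eta$. Two applications of Lemma \ref{conv} give
\begin{equation}\label{two}
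|\nu-b\vt\eta|\leq D,\qquad\mu-\eta\in\Conv(\nu).
\end{equation}
Choose $a\in Q^\vee$ lying in a closed alcove with $x_0$. Then $H$ fixes $a$, and $\pr\rho{\inv(a,x_0)}\leq|R^+|/2$. By Lemma \ref{lang} and Theorem \ref{sat},
\begin{align*}
\dim\,(X_\mu(A)\cap Hx)&\leq\pr\rho{\inv(a,x)+\mu-\inv(a,\Phi x)}\\
&\leq\pr\rho{\eta+\mu-\nu}+|R^+|\\
&\leq\pr\rho\mu-(b-1)\pr\rho\eta+|R^+|+|\rho|D.
\end{align*}
By \eqref{two} and Lemma \ref{obt}, $(b-1)\pr\rho\eta\geq(b-1)\chi_w(\mu)-|\rho|D$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $x_0=0$ and $r=D+1$. Then $\Phi x_0=A\cdot0$, so $D$ and $H$ do not depend on $b$. For $b\geq h$ every $w$ is good, and we conclude by \eqref{del}.
\end{proof}

\begin{cor}\label{allb}
For every $b\geq2$ and every $A$, there is a constant $c$ such that $\dim X_\mu(A)\leq\pr{2\rho}\mu/(b+1)+c$ for all $\mu$. If $A$ normalizes $T$, one may take $c=2\dim G$.
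\end{cor}

\begin{proof}
Take $w=1$ in Proposition \ref{up}. If $A$ normalizes $T$, then $\Phi$ acts on $V$ as a similarity of ratio $b$. Let $x_0$ be its fixed point. Then $D=0$, and for small $r>0$ the group $P/H$ is the reductive quotient of $P$, of dimension at most $\dim G$.
\end{proof}

\section{Relative positions and the lower bound}

In this section Bruhat cells are taken in $G(L)$, and we write $BvB$ for $B(L)vB(L)$.

\begin{defn}
Let $\cW(A)$ be the set of $v\in W$ such that the $\varphi$-conjugacy class of $A$ meets $BvB$.
\end{defn}

\begin{prop}\label{low}
Let $b\geq2$, and let $J\subset\Pi$ satisfy $w_Jw_0\in\cW(A)$. There is a $\tau\in X_*$ compatible with $A$ such that, for each sufficiently large $N$, some constant $c$ has the following property. Suppose $\mu\in X_*$ satisfies
\begin{enumerate}
\item[(i)] $\mu-N\rho^\vee$ is dominant and equals $\eta+bw\vt\eta$, where $\eta\in\bar C$ and $w\in W_J$;
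\item[(ii)] $\mu-\tau\in(1+b\vt)X_*+Q_J^\vee$.
\end{enumerate}
Then $\dim X_\mu(A)\geq\pr\rho\mu-(b-1)\pr\rho\eta-c$.
\end{prop}

We prove this in section 6. Here we deduce Theorem 2 from it.

Since $\vt$ acts on $\pi_1(G)=X_*/Q^\vee$ as $-\theta$, a coweight $\mu$ is compatible with $A$ exactly when
\begin{equation}\label{comp}
\mu-\tau\in(1+b\vt)X_*+Q^\vee.
\end{equation}
Moreover $\alpha^\vee\equiv(-b\vt)^n\alpha^\vee$ modulo $(1+b\vt)X_*$ for all $n\geq0$. Therefore, {\em if $J$ meets every $\vt$-orbit in $\Pi$, condition {\rm (ii)} is equivalent to compatibility}. So we want $J$ to be large.

\begin{lemma}\label{open}
If $v\in\cW(A)$ and $v\leq v'$ in the Bruhat order, then $v'\in\cW(A)$. In particular $w_0\in\cW(A)$.
\end{lemma}

\begin{proof}
We have $g^{-1}A\varphi(g)=\ell(g)A$, so by Lemma \ref{lang} the class of $A$ contains $HA$. The same applies to any member of the class, which is therefore open for the $u$-adic topology. For a simple reflection $s$, the closure of $BsB$ contains $B$. Multiplying along a reduced expression of $v'$, we see that the closure of $Bv'B$ contains $BvB$.
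\end{proof}

\begin{lemma}\label{cyc}
Let $G=G_{d,f}$, and let $J$ be the complement of one simple root. Then $w_Jw_0\in\cW(A)$ for every $A$.
\end{lemma}

\begin{proof}
Number the factors so that the omitted root belongs to the first one and the components of $g^{-1}A\varphi(g)$ are the matrices $g_i^{-1}A_i\varphi(g_{i-1})$, $i\in\ZZ/f\ZZ$. Here $\varphi$ acts on matrices entry by entry. Take any $g_1$, and put $g_i=A_i\varphi(g_{i-1})$ for $2\leq i\leq f$. Then
\begin{equation}\label{res}
g^{-1}A\varphi(g)=(g_1^{-1}A'\varphi^f(g_1),1,\dots,1)
\end{equation}
for a matrix $A'$ independent of $g_1$. The element $w_Jw_0$ is trivial outside the first factor. Replacing $\varphi$ by $\varphi^f$, we may thus assume $f=1$.

We recall the proof that the semilinear operator $\phi=A\varphi$ on $L^d$ has a cyclic vector. Choose $v$ such that $v,\phi v,\dots,\phi^{m-1}v$ are independent with $m$ maximal, and let $E$ be their span. For $v'\in L^d$ and $a\in L$ we have
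$$\bigwedge_{i=0}^m\big(\phi^iv+\varphi^i(a)\,\phi^iv'\big)=0.$$
The characters $a\mapsto\prod_{i\in I}\varphi^i(a)$ of $L^\times$, for $I\subset\{0,\dots,m\}$, take distinct values at $u$. So they are linearly independent. The coefficient of $\varphi^m(a)$ must vanish, which means that $\phi^mv'\in E$. Since $\phi^m(L^d)$ spans $L^d$, we get $m=d$.

The matrix of $\phi$ in the basis $(\phi^iv)$ is a companion matrix. Hence $\cW(A)$ contains the Coxeter element $s_1s_2\cdots s_{d-1}$. A product $g_1g_2$ is $\varphi$-conjugate to $g_2\varphi(g_1)$. So if a Coxeter element lies in $\cW(A)$, so does the one obtained by moving the first letter of a reduced word to the end. These moves connect all Coxeter elements \cite[\S3.1]{GP}, so they all lie in $\cW(A)$.

Finally, $w_Jw_0$ is a nontrivial rotation of $\{1,\dots,d\}$, and it preserves no proper nonempty initial segment. Every simple reflection therefore occurs in its reduced expressions, so it lies above a Coxeter element. Now apply Lemma \ref{open}.
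\end{proof}

\begin{proof}[Proof of Theorem 2]
In the first case, let $\mathcal J$ consist of the sets $\Pi-\{\alpha\}$ with $\vt\alpha\neq\alpha$. There are such roots because $(d,f)\neq(2,1)$. In the second case, let $\mathcal J=\{\Pi\}$. Every $J\in\mathcal J$ meets all $\vt$-orbits. It satisfies $w_Jw_0\in\cW(A)$, by Lemma \ref{cyc} in the first case and by hypothesis in the second. Choose $N$ so that Proposition \ref{low} applies to all $J\in\mathcal J$.

Let $\mu$ be as in the theorem, and let $\eta,w,S$ be attached to $\mu-N\rho^\vee$ by Lemma \ref{fix}. We claim that $S$ is contained in some $J\in\mathcal J$. In the second case this is clear. In the first case, if it failed, $S$ would contain every simple root moved by $\vt$. It would then be nonempty and stable, contrary to Lemma \ref{fix}(2).

Proposition \ref{low} and Lemma \ref{fix}(1) now give $\dim X_\mu(A)\geq\delta(\mu-N\rho^\vee)-c$. Since $\delta$ is Lipschitz, this is the required lower bound. The upper bound is Theorem 1.
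\end{proof}

A similar argument applies to Weil restrictions of arbitrary groups, inside the $b$-regular cone.

\begin{cor}\label{free}
Let $b\geq2$, and suppose $\vt$ fixes no simple root. For every $A$ there are constants $N$ and $c$ such that
$$|\dim X_\mu(A)-\pr{2\rho}\mu/(b+1)|\leq c$$
whenever $\mu$ is compatible with $A$ and $\mu-N\rho^\vee$ is $b$-regular.
\end{cor}

\begin{proof}
Let $J$ contain exactly one root from each $\vt$-orbit, and put $v=w_Jw_0$. Since $w_0\in\cW(A)$, we may assume $A=g_1g_2$ with $g_1\in Bw_JB$ and $g_2\in BvB$. Then $g_2\varphi(g_1)\in BvW_{\theta J}B$. For $\alpha\in J$ the root $v\theta\alpha=-w_J\vt\alpha$ is negative, because $\vt\alpha\notin J$. So $v$ is the longest element of $vW_{\theta J}$, and $v\in\cW(A)$ by Lemma \ref{open}. Apply Proposition \ref{low} with $w=1$, together with Corollary \ref{allb}.
\end{proof}

\section{Acute cones}

\begin{defn}
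Let $a\in X_*$, and let $x\in X_*$ lie in the acute cone $a-\bar C$. We put
$$\Omega(a,x)=u^aU^-(\cO)u^{-a}\cdot x\subset\Gr.$$
\end{defn}

The next lemma is the form in which we use the change of base point; compare \cite[Lemma 6.2]{HN}.

\begin{lemma}\label{slide}
The set $\Omega(a,x)$ is open in the sphere $u^aKu^{-a}\cdot x$, and has dimension $\pr{2\rho}{a-x}$. If $\pr\alpha a\leq-r<0$ for all $\alpha\in R^+$, then $\Omega(a,x)\subset P_{0,r}\,x$.
\end{lemma}

\begin{proof}
For the first assertion we may take $a=0$. Then $B(\cO)$ fixes $x$, the set $U^-(\cO)B(\cO)$ is open in $K$, and $Kx$ is irreducible of dimension $\pr{2\rho}{-x}$. For the second, $u^aU_{-\alpha}(\cO)u^{-a}=U_{-\alpha}(u^{-\pr\alpha a}\cO)$ lies in $P_{0,r}$.
\end{proof}

We now look for triangles with one vertex in $\Omega(a,x)$. Let $E^J_\lambda$ denote the irreducible representations of the dual group of $M_J$. Let $\Sigma_J$ be the set of triples $(\eta,\zeta,\mu)$ of $M_J$-dominant coweights such that $E^J_\mu$ occurs in $E^J_\eta\otimes E^J_\zeta$. It is contained in the lattice
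$$\Lambda_J=\{(\eta,\zeta,\mu)\in X_*^3\mid\eta+\zeta-\mu\in Q_J^\vee\}.$$

\begin{lemma}\label{tri}
Let $(\eta,\zeta,\mu)\in\Sigma_J$, with all three coweights dominant for $G$, and let $a\in X_*$. Put $x=a-\eta$ and $z=a+w_J\zeta$. Then
$$\dim\,\{x'\in\Omega(a,x)\mid\inv(x',z)=\mu\}\geq\pr\rho{\eta+\mu-\zeta}.$$
\end{lemma}

\begin{proof}
We may take $a=0$. Write $M=M_J$, $B_M=B\cap M$ and $U_M^-=U^-\cap M$. Inside the affine Grassmannian of $M$, consider
$$Y=\{x'\in M(\cO)x\mid\inv_M(x',z)=\mu\}.$$
We have $\inv_M(0,x)=-w_J\eta$ and $\inv_M(0,z)=\zeta$. By duality $E^J_\zeta$ occurs in $E^J_{-w_J\eta}\otimes E^J_\mu$. Theorem \ref{sat} for $M$ therefore gives $\dim Y=\pr{\rho_J}{\eta+\mu-\zeta}$.

We claim that every irreducible component $Y'$ of $Y$ meets the open subset $\Omega_M=U_M^-(\cO)x$ of $M(\cO)x$. The connected group $B_M(k)$ fixes $z$, because $z$ is antidominant for $M$. So it preserves $Y'$. Let $mx\in Y'$ with $m\in M(\cO)$, and let $\bar m\in M(k)$ be the reduction of $m$. The closure of $B_M\bar mB_M$ contains $1$, so this double coset meets the open set $U_M^-B_M$. Hence there is a $g\in B_M(k)$ with $gm\in U_M^-(\cO)B_M(\cO)$. Then $gmx\in Y'\cap\Omega_M$, which proves the claim. It follows that $\dim(Y\cap\Omega_M)=\dim Y$.

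Write $U^-=U'\rtimes U^-_M$, where $U'$ is the unipotent radical of $MU^-$. The projection to $U_M^-$ induces an equivariant surjection $\pi:\Omega(0,x)\to\Omega_M$. Its fibers are the $U'(\cO)$-orbits. They have dimension $\pr{2\rho-2\rho_J}\eta$, by Lemma \ref{slide} for $G$ and for $M$.

The group $U'(\cO)$ fixes $z$, since $\pr\alpha{w_J\zeta}\geq0$ for the positive roots $\alpha$ outside $M$. As $\mu$ is dominant for $G$, every $x'\in\pi^{-1}(Y\cap\Omega_M)$ thus satisfies $\inv(x',z)=\mu$. This inverse image has dimension
$$\pr{2\rho-2\rho_J}\eta+\pr{\rho_J}{\eta+\mu-\zeta}.$$
That number equals $\pr\rho{\eta+\mu-\zeta}$, because $\rho-\rho_J$ vanishes on $\eta+\zeta-\mu$.
\end{proof}

Let $\cC_J$ be the convex cone generated by $\Sigma_J$ in $\Lambda_J\otimes\RR$.

\begin{lemma}\label{mon}
The cone $\cC_J$ has the following properties.
\begin{enumerate}
\item It contains every real triple $(\eta,\zeta,\eta+w\zeta)$, with $w\in W_J$, whose three members are $M_J$-dominant.
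\item Its interior contains a point $(\eta_J,b\vt\eta_J,\rho^\vee)$ with $\eta_J$ strictly dominant for $G$.
\item There is an $s_J\in\Sigma_J$ such that $\Lambda_J\cap(s_J+\cC_J)\subset\Sigma_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three standard facts about tensor products, for which see \cite{Ku}. First, $\Sigma_J$ is a finitely generated monoid. Second, it contains all integral triples of the kind described in (1); this is a case of the PRV theorem. Third, it contains $(\eta,\eta,2\eta-\alpha^\vee)$ if $\alpha\in J$ and $\eta\in X_*$ is strictly dominant.

For fixed $w$ the triples in (1) form a rational polyhedral cone, so (1) follows from the second fact.

For $\alpha\in J$, with fundamental coweight $\omega_\alpha$, part (1) shows that $\cC_J$ contains $(\omega_\alpha,\omega_\alpha,2\omega_\alpha-\alpha^\vee)$. Adding triples with $w=1$, we find that the open set
$$\Big\{\Big(\eta,\zeta,\eta+\zeta-\sum_{\alpha\in J}c_\alpha\alpha^\vee\Big)\ \Big|\ 0<c_\alpha<\min(\pr\alpha\eta,\pr\alpha\zeta)\Big\}$$
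lies in $\cC_J$. Put $\eta_J=(1+b\vt)^{-1}(\rho^\vee+\epsilon\sum_{\alpha\in J}\alpha^\vee)$. This tends to $\rho^\vee/(b+1)$ as $\epsilon\to0$, so it satisfies (2) for small $\epsilon>0$.

By the second and third facts, $\Sigma_J$ generates $\Lambda_J$ as a group. Rounding down coefficients with respect to finitely many generators, we see that $\Lambda_J\cap\cC_J$ is a finite union of translates $t_i+\Sigma_J$. Write $t_i=t_i'-t_i''$ with $t_i',t_i''\in\Sigma_J$. Then $s_J=\sum t_i''$ satisfies (3).
\end{proof}

\section{Proof of Proposition \ref{low}}

We first normalize $A$. By hypothesis we may assume that $A=n_1t\dot vn_2$, where $n_1,n_2\in U(L)$, $t\in T(L)$, and $\dot v\in G(k)$ represents $w_Jw_0$. After $\varphi$-conjugation by $n_1$ we have
$$A=t\dot vn,\qquad n\in U(L),\quad t\in u^\tau T(\cO).$$
This defines $\tau$, which is compatible with $A$. The element $n$ fixes all points of $V$ which are deep enough in the antidominant chamber. So there is an $N_0$ such that
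\begin{equation}\label{flat}
\Phi(-\lambda)=\tau+bw_J\vt\lambda\quad\mbox{if $\pr\alpha\lambda\geq N_0$ for all $\alpha\in\Pi$.}
\end{equation}

Next we move the base point. Fix $r>|\inv(0,\Phi0)|$, put $H=P_{0,r}$, and fix $a\in X_*$ with $\pr\alpha a\leq-r$ for all $\alpha\in R^+$.

Now let $\mu$ satisfy (i) and (ii), and put $\eta_N=\eta+N\eta_J$. By (i) and Lemma \ref{mon}(1),
\begin{equation}\label{deep}
(\eta_N,b\vt\eta_N,\mu)\in N(\eta_J,b\vt\eta_J,\rho^\vee)+\cC_J.
\end{equation}
We round $\eta_N$ to a lattice point. By (ii), the set
$$\Gamma=\{\lambda\in X_*\mid(1+b\vt)\lambda\in\mu-\tau+Q_J^\vee\}$$
is nonempty. It is a coset of a lattice which does not depend on $\mu$ and which spans $(1+b\vt)^{-1}(Q_J^\vee\otimes\RR)$. By \eqref{deep}, the affine span of $\Gamma$ contains $\eta_N-(1+b\vt)^{-1}\tau$. So there is a $\lambda\in\Gamma$ with $|\lambda-\eta_N|\leq c_1$, where $c_1$ is independent of $\mu$ and of $N$. Put
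$$\eta'=\lambda+a,\qquad\zeta'=b\vt\lambda+w_J(\tau-a).$$

Since $w_J$ acts trivially on $X_*/Q_J^\vee$, the triple $(\eta',\zeta',\mu)$ belongs to $\Lambda_J$. Its distance from $(\eta_N,b\vt\eta_N,\mu)$ is bounded independently of $\mu$ and $N$. By \eqref{deep} and Lemma \ref{mon}(2), the following statements therefore hold once $N$ exceeds a bound independent of $\mu$:
\begin{itemize}
\item $(\eta',\zeta',\mu)$ lies in $s_J+\cC_J$, and hence in $\Sigma_J$;
\item $\eta'$ and $\zeta'$ are dominant for $G$;
\item $\pr\alpha\lambda\geq N_0$ for all $\alpha\in\Pi$.
\end{itemize}

Let $x=-\lambda=a-\eta'$. By \eqref{flat} we have $\Phi x=a+w_J\zeta'$. Lemmas \ref{lang}, \ref{slide} and \ref{tri} give in turn
\begin{align*}
\dim X_\mu(A)&\geq\dim\,\{x'\in Hx\mid\inv(x',\Phi x)=\mu\}\\
&\geq\dim\,\{x'\in\Omega(a,x)\mid\inv(x',\Phi x)=\mu\}\\
&\geq\pr\rho{\eta'+\mu-\zeta'}.
\end{align*}
For fixed $N$, the vectors $\eta'-\eta$ and $\zeta'-b\vt\eta$ are bounded. The last number thus differs from $\pr\rho\mu-(b-1)\pr\rho\eta$ by a bounded amount. \hfill$\square$

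\section{A counter-example for $\GL_2$}

We prove Proposition 3 with
$$A=\begin{pmatrix}0&u^2\\1&0\end{pmatrix}.$$
The map $\Phi$ induces a map of the Bruhat--Tits tree which multiplies distances by $b$. On the standard apartment, with vertices at the integers, it is $t\mapsto2-bt$. The fixed point $t_0=2/(b+1)$ lies inside an edge, and $\Phi$ exchanges the two directions at $t_0$.

For any vertex $x$ of the tree, the geodesic from $x$ to $\Phi x$ therefore passes through $t_0$. Its length is $(b+1)\,{\rm dist}(x,t_0)$, and ${\rm dist}(x,t_0)\in\pm t_0+\ZZ$. So $X_\mu(A)$ can be nonempty only if
$$\mu_1-\mu_2\equiv\pm2\pmod{b+1}.$$
The coweights $(1+m,1-m)$, with $m$ a positive multiple of $b+1$, are compatible with $A$ and violate this congruence. \hfill$\square$

\medskip
For $\GL_2$ every dominant coweight is $b$-regular. Lemma \ref{near} below thus shows that the conjectured lower bound becomes true if $\mu$ may be changed by a bounded amount.

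\section{Closed Kisin varieties}

The following lemma holds for every $G$, $\theta$, $A$ and $b\geq2$.

\begin{lemma}\label{near}
There is a constant $c$ with the following property. Let $\lambda\in X_*$ be compatible with $A$, and let $\xi\in\lambda+V_\der$ be $b$-regular. Then there is a dominant $\mu\in\lambda+Q^\vee$ such that
$$|\mu-\xi|\leq c,\qquad\dim X_\mu(A)\geq\frac{\pr{2\rho}\xi}{b+1}-c.$$
\end{lemma}

\begin{proof}
Since $w_0\in\cW(A)$, Proposition \ref{low} applies with $J=\emptyset$. Fix $\tau$ and $N$ accordingly. By \eqref{comp}, the sets $\lambda+Q^\vee$ and $\tau+(1+b\vt)X_*$ meet. Their intersection is stable under $(1+b\vt)Q^\vee$, which is a full lattice in $V_\der$. Let $c_1$ be the covering radius of this lattice.

Write $\xi=(1+b\vt)\eta_0$ with $\eta_0$ dominant. Choose $\mu$ in the intersection, within distance $c_1$ of $(1+b\vt)(\eta_0+c_1\rho^\vee)+N\rho^\vee$. The operator $(1+b\vt)^{-1}$ has norm at most $1$. So $\eta=(1+b\vt)^{-1}(\mu-N\rho^\vee)$ is within distance $c_1$ of $\eta_0+c_1\rho^\vee$, and hence is dominant.

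Conditions (i) and (ii) of Proposition \ref{low} now hold with $w=1$. The resulting lower bound differs by a bounded amount from $\pr{2\rho}{\eta_0}=\pr{2\rho}\xi/(b+1)$.
\end{proof}

For the rest of this section $R$ is irreducible. For $v\in V$ write $v_\der=\sum_{\alpha\in\Pi}v_\alpha\alpha^\vee$. The inverse Cartan matrix has positive entries, so there is a number $b_0\geq h$ such that
\begin{equation}\label{bzero}
\pr{2\rho}v\leq b_0\,v_\alpha\qquad\mbox{for all $v\in\bar C$ and $\alpha\in\Pi$.}
\end{equation}
For $\GL_d$ one can take $b_0=d(d-1)$.

\begin{lemma}\label{shrink}
If $b\geq b_0$, then $\delta(\mu)\leq\bar\delta(\mu)$ for every $\mu\in\bar C$.
\end{lemma}

\begin{proof}
Let $\eta$ and $w$ be as in Lemma \ref{fix}. Put $\xi=\eta+b\vt\eta$ and $\gamma=\xi-\mu=b(\vt\eta-w\vt\eta)\geq0$. By Lemma \ref{fix}(1),
$$\delta(\mu)=\pr{2\rho}\eta-\sum_{\alpha\in\Pi}\gamma_\alpha.$$
If $\eta$ is central there is nothing to prove. Otherwise \eqref{bzero} gives $\xi_\alpha\geq\pr{2\rho}\eta>0$ for all $\alpha$. Let $t$ be the largest of the ratios $\gamma_\alpha/\xi_\alpha$, attained at $\alpha=\beta$. Since $\mu$ is dominant, $0\leq t\leq1$. The coweight $\xi-t\xi_\der$ is $b$-regular and is $\leq\mu$. Hence
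$$\bar\delta(\mu)\geq(1-t)\pr{2\rho}\eta\geq\pr{2\rho}\eta-\gamma_\beta\geq\delta(\mu).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem 4]
The variety $X_{\leq\mu}(A)$ is the union of the $X_{\mu'}(A)$ with $\mu'\in\mu+Q^\vee$ dominant and $\mu'\leq\mu$. The function $\bar\delta$ is monotone. So for $b\geq b_0$ the upper bound follows from Theorem 1 and Lemma \ref{shrink}. If $\vt$ fixes all simple roots, every dominant coweight is $b$-regular. Then $\bar\delta(\mu)=\pr{2\rho}\mu/(b+1)$, and Corollary \ref{allb} gives the upper bound for all $b\geq2$.

For the lower bound, let $\mu$ be compatible with $A$. Let $\xi\leq\mu$ be a $b$-regular coweight at which the maximum defining $\bar\delta(\mu)$ is attained. Let $c'$ be a large constant, and suppose first that $\pr{2\rho}\mu\geq c'$. Put $t=c'/\pr{2\rho}\mu$ and $\xi'=\xi-t\xi_\der$. Then $\xi'$ is $b$-regular, and
$$\mu-\xi'=(1-t)(\mu-\xi)+t\mu_\der.$$
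By \eqref{bzero}, every coefficient $(\mu-\xi')_\alpha$ is at least $c'/b_0$. Apply Lemma \ref{near} to $\mu$ and $\xi'$. If $c'$ was chosen large enough, the coweight it produces is $\leq\mu$. Since $\pr{2\rho}{\xi-\xi'}\leq c'$, we obtain $\dim X_{\leq\mu}(A)\geq\bar\delta(\mu)-c-c'$.

If instead $\pr{2\rho}\mu<c'$, then $\bar\delta(\mu)<c'$. The same bound then holds trivially as soon as $X_{\leq\mu}(A)$ is nonempty.
\end{proof}

\section{Moduli of finite flat models}

In this section $G=G_{d,f}$ and $b\geq2$. We use Caruso's classification \cite{Ca1} of simple \'etale $\varphi$-modules over $\overline\FF_p(\!(u)\!)$, in the following form: each of them has a basis in which the semilinear operator is given by a monomial matrix.

\begin{prop}\label{unif}
If $k=\overline\FF_p$ and $\sigma={\rm id}$, then for all $A$ and all dominant $\mu$,
$$\dim X_{\leq\mu}(A)\leq\frac{\pr{2\rho}\mu}{b+1}+2fd^2.$$
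\end{prop}

\begin{proof}
Apply the classification to a Jordan--H\"older series of the $\varphi^f$-module defined by $A'$ in \eqref{res}. We may then assume $A=(A',1,\dots,1)$, where $A'$ is block upper triangular with monomial diagonal blocks.

Let $\lambda$ be a cocharacter which is the same in all $f$ factors, constant on each block, and strictly decreasing from block to block. The family $A_s=\lambda(s)A\lambda(s)^{-1}$, $s\in k^\times$, extends to $s=0$, and $A_0$ normalizes $T$. Because $\sigma={\rm id}$, the element $\lambda(s)$ is fixed by $\varphi$. So $X_{\leq\mu}(A_s)=\lambda(s)X_{\leq\mu}(A)$ for $s\neq0$.

The condition $x\in X_{\leq\mu}(A_s)$ is closed in $(s,x)$. Let $Y$ be an irreducible component of $X_{\leq\mu}(A)$, and let $Z$ be the closure of $\{(s,\lambda(s)y)\mid s\neq0,\ y\in Y\}$ in $\mathbb A^1\times\Gr$. Then $Z$ is irreducible, and it is proper and surjective over $\mathbb A^1$. Its fiber over $0$ has dimension $\dim Y$ and lies in $X_{\leq\mu}(A_0)$. Now apply Corollary \ref{allb} to $A_0$.
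\end{proof}

\begin{proof}[Proof of Theorem 5]
If the entries of $\mu$ lie in $[0,e]$, then $\pr{2\rho}\mu\leq ef\lfloor d^2/4\rfloor$. The two upper bounds thus follow from Corollary \ref{allb} and Proposition \ref{unif}.

Let $\varepsilon\in V_\der$ be equal in every factor to $(1,\dots,1,-1,\dots,-1)$, with $\lfloor d/2\rfloor$ entries of each sign and a zero in the middle if $d$ is odd. Then $\vt\varepsilon=\varepsilon$ and $\pr{2\rho}\varepsilon=2f\lfloor d^2/4\rfloor$.

The compatible classes form a coset of a subgroup of finite index in $\pi_1(G)$. So there is a compatible coweight $\lambda$ whose central part $z$ is at bounded distance from $(e/2,\dots,e/2)$. For a constant $c'$ and $e\geq2c'$, the coweight $\xi=z+(e/2-c')\varepsilon$ is $b$-regular. Apply Lemma \ref{near} to $\lambda$ and $\xi$. If $c'$ is large enough, the resulting $\mu$ has all its entries in $[0,e]$. It satisfies
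$$\dim X_\mu(A)\geq\Big\lfloor\frac{d^2}4\Big\rfloor\frac{(e-2c')f}{b+1}-c.\qedhere$$
\end{proof}

\section{Remarks on exact dimensions}

When $A=1$ and $\sigma\neq{\rm id}$, the proof of Lemma \ref{lang} works with $K$ in place of $H$, and the error terms disappear. Let $c_{\lambda\mu}^\nu$ denote the Littlewood--Richardson coefficients of $\GL_d$.

\begin{prop}
Let $G=\GL_d$, $\theta=1$, $\sigma\neq{\rm id}$ and $b\geq2$. Then $X_\mu(1)$ is nonempty if and only if $c_{\lambda\mu}^{b\lambda}\neq0$ for some dominant $\lambda\in\ZZ^d$. In that case
$$\dim X_\mu(1)=\pr\rho\mu-(b-1)\min\{\pr\rho\lambda\mid c_{\lambda\mu}^{b\lambda}\neq0\}.$$
\end{prop}

\begin{proof}
Let $K_s=P_{0,s}$, and let $K/K_s$ act on itself by $\varphi$-conjugation. Since $\varphi$ contracts $K_1$, each stabilizer injects into $G(k)$, where its image is finite by Lang's theorem. Every orbit is therefore constructible and dense, so there is only one. Hence $\ell$ is surjective on $K/K_s$, with finite fibers.

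As in Lemma \ref{lang}, it follows that the intersection of $X_\mu(1)$ with the orbit $Ku^\lambda K/K$ has the same dimension as
$$\{x\in\Gr\mid\inv(0,x)=\lambda,\ \inv(x,b\lambda)=\mu\}.$$
The points of this variety over finite fields are counted by a Hall polynomial. That polynomial vanishes if $c_{\lambda\mu}^{b\lambda}=0$, and otherwise has degree $\pr\rho{\lambda+\mu-b\lambda}$ \cite[II, (4.3)]{Ma}.
\end{proof}

Two questions are left open. We have not found the asymptotic dimension of $X_\mu(A)$ in all directions $\mu$ when $b<h$. For groups other than $G_{d,f}$, we have not decided which individual $X_\mu(A)$ reach the bound of Theorem 1, outside the cases covered by Theorem 2 and Corollary \ref{free}. Section 7 shows that the answer to the second question involves congruence conditions depending on $A$.

\begin{thebibliography}{99}

\bibitem{Ca1} X. Caruso, {\em Sur la classification de quelques $\phi$-modules simples}, Mosc. Math. J. {\bf 9} (2009), 562--568.

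\bibitem{Ca2} X. Caruso, {\em Estimation des dimensions de certaines vari\'et\'es de Kisin}, J. Reine Angew. Math. {\bf 723} (2017), 1--77.

\bibitem{CN} M. Chen and S. Nie, {\em Connectedness of Kisin varieties associated to absolutely irreducible Galois representations}, J. Reine Angew. Math. {\bf 785} (2022), 31--54.

\bibitem{GP} M. Geck and G. Pfeiffer, {\em Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford Univ. Press, 2000.

\bibitem{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, {\em Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. {\bf 39} (2006), 467--511.

\bibitem{Ha} T. Haines, {\em Structure constants for Hecke and representation rings}, Int. Math. Res. Not. (2003), no. 39, 2103--2119.

\bibitem{HN} T. Haines and B.C. Ng\^o, {\em Alcoves associated to special fibers of local models}, Amer. J. Math. {\bf 124} (2002), 1125--1152.

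\bibitem{He} E. Hellmann, {\em On the structure of some moduli spaces of finite flat group schemes}, Mosc. Math. J. {\bf 9} (2009), 531--561.

\bibitem{Im} N. Imai, {\em Ramification and moduli spaces of finite flat models}, Ann. Inst. Fourier {\bf 61} (2011), 1943--1975.

\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, {\em The generalized triangle inequalities in symmetric spaces and buildings with applications to algebra}, Mem. Amer. Math. Soc. {\bf 192} (2008), no. 896.

\bibitem{Ki} M. Kisin, {\em Moduli of finite flat group schemes, and modularity}, Ann. of Math. {\bf 170} (2009), 1085--1180.

\bibitem{Ku} S. Kumar, {\em Tensor product decomposition}, Proceedings of the International Congress of Mathematicians, vol. III, Hindustan Book Agency, 2010, 1226--1261.

\bibitem{Ma} I.G. Macdonald, {\em Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{MV} I. Mirkovi\'c and K. Vilonen, {\em Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. {\bf 166} (2007), 95--143.

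\bibitem{MP} A. Moy and G. Prasad, {\em Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. {\bf 116} (1994), 393--408.

\bibitem{PR} G. Pappas and M. Rapoport, {\em $\Phi$-modules and coefficient spaces}, Mosc. Math. J. {\bf 9} (2009), 625--663.

\bibitem{Vi} E. Viehmann, {\em The dimension of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. {\bf 39} (2006), 513--526.

\end{thebibliography}
\end{document}
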